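# Mapping polygons to the grid with nearly optimal Fréchet distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how to map an arbitrary simple polygon $P$ to a simple grid polygon whose Fréchet distance to $P$ is within a constant factor of the best possible. The result rests on an approximate min–max theorem: the only obstruction to a good grid polygon is a path that $\partial P$ crosses, robustly, more often than the length of the path allows. If there is no such path, a homeomorphism of the plane with small displacement takes $P$ to a grid polygon. We give an algorithm that is polynomial in the complexity and the diameter of $P$, derive tight worst-case bounds, and show that the corresponding problem for many small polygons is NP-hard to approximate.

## 1 Introduction

Replacing a shape by a set of pixels is a basic operation in digital geometry, schematic cartography and finite-precision computation. Rounding each point to a nearby grid position keeps the error small, but it lets different parts of the boundary merge. Snap rounding [6, 7] accepts such collapses. If they are forbidden, then strands of the boundary that lie too close together must be pushed apart, and these push their neighbors in turn. We determine, up to a constant factor, how far anything has to move.

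**Mapping polygons.** A *grid polygon* is a union of pixels bounded by a simple cycle of the grid graph. The Fréchet distance $d_F(\partial P,\partial Q)$ is the infimum, over homeomorphisms $\partial P\to\partial Q$, of the largest distance that a point moves. For a simple polygon $P$, let $\mathrm{opt}(P)$ be the infimum of this distance over all grid polygons $Q$.

Bouts et al. [4] proved that a grid polygon at constant Hausdorff distance always exists. They also observed that such a polygon need not resemble $P$, and that the Fréchet distance, which captures resemblance better, admits no constant bound. They obtained a bound of $O(\beta)$ for polygons in which any two boundary points at distance at most $\sqrt2$ are joined by a boundary path of length at most $\beta$. This guarantee can be far from the optimum: a thin rectangle of length $\Delta$ has $\beta=\Theta(\Delta)$ and constant $\mathrm{opt}$. Their algorithm indeed cuts off narrow parts, and they left a better Fréchet algorithm as an open problem.

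Löffler and Meulemans [13] showed that finding the best polygon on a grid is NP-complete. On partial grid graphs, even approximation within an exponential factor is NP-hard [14]. We know of no earlier algorithm with a bounded approximation ratio on the full grid.

**Capacity.** Consider a comb whose horizontal strands fill a $\Delta\times\Delta$ square. If the strands have spacing $1$, the comb fits on the grid. If they have spacing $1-\varepsilon$, some of them must move by $\Omega(\varepsilon\Delta)$. An approximation algorithm therefore cannot waste any fixed fraction of the capacity of the grid. It cannot even lose one track per block of a coarse subdivision, since these losses add up along the comb.

**Related work.** Van der Hoog et al. [8] give worst-case Hausdorff bounds for several regions. Optimal topology-preserving rounding with straight edges is NP-hard [12, 15].

Closest in technique is homotopic routing, where cut conditions characterize the existence of disjoint paths; see Cole and Siegel [5], Leiserson and Maley [10] and Schrijver [17]. There the terminals, the obstacles and the homotopy classes are fixed. Here nothing is fixed. In particular, the tip of each thin finger of $P$ acts as a terminal whose position must be chosen. For point sets, the analogue of our theorem is Laczkovich's criterion for bounded displacement to a lattice [9].

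**Contributions.** In Section 2 we define the *congestion* $\mathrm{con}(P)$, which measures how robustly some path is crossed too often by $\partial P$. In Section 3 we prove that, for an absolute constant $K$,
$$\mathrm{con}(P)-1\;\le\;\mathrm{opt}(P)\;\le\;K\,(\mathrm{con}(P)+1).$$
The upper bound is realized by a homeomorphism of the whole plane, so it controls the interiors as well as the boundaries. In Section 4 we turn the proof into a constant-factor approximation algorithm for all simple polygons. In Section 5 we derive tight worst-case bounds and treat several polygons at once.

## 2 Overloaded cuts

Distances and lengths are measured in the maximum norm $\|\cdot\|$. Passing to the Euclidean norm changes distances by a factor of at most $\sqrt2$. The pixel *centers* are the points of $\mathbb Z^2$, so the grid vertices form $\mathbb Z^2+(\frac12,\frac12)$. We write $B(z,r)$ for the open square of radius $r$ around $z$, and $\gamma=\partial P$.

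A *cut* is a polygonal path $\pi$, open or closed, which may intersect itself. Its length is $|\pi|$. A closed cut counts as a subpath of itself without endpoints.

**Definition 1.** A *$\delta$-crossing* of $\pi$ is a pair $(I,A)$ of a subpath $I$ of $\pi$ and a subarc $A$ of $\gamma$ such that

- every endpoint of either curve has distance at least $\delta$ to the other curve, and
- $I$ and $A$ cross an odd number of times.

Two $\delta$-crossings are *independent* if their subpaths (as parameter intervals) or their subarcs have disjoint interiors. The *$\delta$-load* of $\pi$ is the largest number of pairwise independent $\delta$-crossings. The cut is *$\delta$-overloaded* if its $\delta$-load exceeds $\lceil|\pi|\rceil$. The *congestion* $\mathrm{con}(P)$ is the supremum of all $\delta>0$ for which some cut is $\delta$-overloaded, or $0$ if there is none.

Here "odd" refers to the intersection number modulo 2. This number is invariant under deformations in which no endpoint touches the other curve. Hence, if we move $I$ by at most $\varepsilon$ and $A$ by at most $\varepsilon'$, with $\varepsilon+\varepsilon'<\delta$, the two curves still meet at interior points. Likewise, moving the cut by at most $\varepsilon<\delta$ turns $\delta$-crossings into $(\delta-\varepsilon)$-crossings.

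**Lemma 1.** *If some cut $\pi$ is $\delta$-overloaded, then $\mathrm{opt}(P)\ge\delta-1$.*

*Proof.* Suppose that a homeomorphism $\varphi:\gamma\to\partial Q$ onto the boundary of a grid polygon moves every point by less than $\delta-1$. Divide $\pi$ into $m=\lceil|\pi|\rceil$ pieces of equal length. Round the division points to the nearest centers, breaking ties upward, and join consecutive points by segments. The resulting path $\pi'$ is pointwise within distance $1$ of $\pi$. Its consecutive vertices are at distance at most $1$, so each of its $m$ segments meets the grid lines at most in its midpoint.

For every $\delta$-crossing $(I,A)$, the part of $\pi'$ corresponding to $I$ meets $\varphi(A)$ at an interior point of both. Independent crossings cannot use the same segment, because they would then use the same point of $\pi'$ and the same point of $\partial Q$. So the $\delta$-load is at most $m$, a contradiction. ∎

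## 3 Construction

In this section we prove the converse of Lemma 1.

**Theorem 1.** *Let $\delta\ge2$ be an integer, and suppose that no cut is $(\delta-1)$-overloaded. Then there is a homeomorphism $g$ of the plane that moves every point by $O(\delta)$ and for which $g(P)$ is a grid polygon.*

All hidden constants are absolute. If $P$ has diameter $O(\delta)$, a homeomorphism supported in a square of size $O(\delta)$ takes $P$ to a single pixel. We therefore assume that the diameter is at least $C\delta$ for a sufficiently large constant $C$. Then none of the regions of diameter $O(\delta)$ used below contains $\gamma$.

We construct $g^{-1}$ in stages. We first assign to every center a nearby point, its *anchor*, so that the capacity constraints hold without loss between distant centers. We then replace the anchors by *labels* that satisfy them between neighbors too. Finally we turn the labels into an embedding of a coarse grid, and route $\gamma$ through each of its tiles.

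**Windows.** For a connected open set $V$ and points $a,b\in V\setminus\gamma$, let $d_V(a,b)$ be the least number of times that a path from $a$ to $b$ in $V$ crosses $\gamma$. It satisfies the triangle inequality and does not increase when $V$ grows.

A *window* is a simply connected open polygonal region $V$ of diameter $O(\delta)$. Its *arcs* are the components of $\gamma\cap V$, and its *faces* are the components of $V\setminus\gamma$. Every arc splits $V$ in two. So the faces and arcs are the vertices and edges of a tree $T(V)$, and $d_V(a,b)$ is the number of arcs separating $a$ from $b$.

We use the discrete form of the classical extension property of hyperconvex spaces [2].

**Lemma 2.** *Let $X$ be a finite metric space with integer distances. Every 1-Lipschitz map from a subset of $X$ to the vertices of a tree extends to a 1-Lipschitz map on $X$.*

*Proof.* Add one point $x$ at a time. For each point $u$ already mapped, take the ball of radius $\mathrm{dist}(u,x)$ around its image. These subtrees intersect pairwise by the triangle inequality. By the Helly property of subtrees they share a vertex, to which we map $x$. ∎

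The hypothesis of Theorem 1 is used only through the next lemma.

**Lemma 3.** *Let $r\ge\delta$ be an integer.*

*(a) A cut of integer length $\ell$ has $\delta$-load at most $\ell$. If it is closed and has diameter at least $2$, its $\delta$-load is less than $\ell$.*

*(b) If a window contains $B(z,r+2\delta)$, then at most $8r$ of its arcs meet $B(z,r)$.*

*(c) Let $\|x-y\|$ be an integer, and let $V$ be a rectangular window containing $B(x,r+2\delta)$ and $B(y,r+2\delta)$. Then $d_V(a,b)\le\|x-y\|+16r$ for all $a\in B(x,r)$ and $b\in B(y,r)$ not on $\gamma$.*

*Proof.* (a) The first claim is immediate. For the second, let $u$ and $v$ be the sum and the difference of the two coordinates. The length of a path is half the sum of the total variations of $u$ and $v$. One of them, say $u$, ranges over an interval of length at least $2$ on the cut. Replace $u$ by $\min(u,u_{\max}-2)$. This moves points by at most $1$ and shortens the closed cut by at least $2$. The new cut is not $(\delta-1)$-overloaded, so the old one has $\delta$-load at most $\ell-2$.

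(b) An arc that meets $B(z,r)$ splits into two subarcs from that square to the boundary of the window. Each forms a $\delta$-crossing with the closed cut $\partial B(z,r+\delta)$, whose length is at most $16r$. Apply (a).

(c) At most $16r$ arcs meet $B(x,r)$ or $B(y,r)$. Every other arc separating $a$ from $b$ forms a $\delta$-crossing with the segment $xy$. Apply (a). ∎

### 3.1 Anchors

Our first goal is to remove the additive error in Lemma 3(c) by choosing one point near each center.

Put $w=60\delta$. A *pass* at a center $z$ is an arc of the window $B(z,w)$ that meets $B(z,\delta)$. The passes divide $B(z,w)$ into regions, each of which meets $B(z,\delta)$. These regions are the vertices of a tree $S_z$ whose edges are the passes. We write $t_z$ for the distance in $S_z$, and identify a point with the region that contains it.

A *link* is a pair of centers $z,z'$ whose distance $\ell$ satisfies $3w\le\ell\le6w$. Its *ports* $p$ and $p'$ are the points of the segment $zz'$ at distance $w-\delta$ from $z$ and from $z'$, respectively. The link is *loose* if a pass at $z$ meets $B(p,3\delta)$ or a pass at $z'$ meets $B(p',3\delta)$. Otherwise it is *taut*. Let $V_{zz'}$ be the smallest open axis-parallel rectangle containing $B(z,2w)$ and $B(z',2w)$.

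A loose link imposes no constraint, because a path can follow a pass for a long distance without crossing anything.

**Lemma 4.** *For a loose link, $d_{V_{zz'}}(a,b)\le\ell$ for all $a\in B(z,\delta)$ and $b\in B(z',\delta)$ not on $\gamma$.*

*Proof.* Say that a pass at $z$ meets $B(p,3\delta)$. From $a$ we reach this pass with at most $8\delta$ crossings, by Lemma 3(b). We follow it into $B(p,3\delta)$. From there we reach $b$ with at most $(\ell-w+\delta)+48\delta$ crossings, by Lemma 3(c). The total is $\ell-3\delta$. ∎

For a taut link, let $U\subset V_{zz'}$ be the window consisting of $B(z,w)$, $B(z',w)$ and the open $\delta$-neighborhood of the segment $zz'$. Call an arc of $U$ a *middle arc* if it misses both $B(z,\delta)$ and $B(z',\delta)$ and separates them. Let $k$ be the number of middle arcs.

**Lemma 5.** *For a taut link, the passes at $z$ and $z'$ are arcs of $U$. For all $a\in B(z,\delta)$ and $b\in B(z',\delta)$ not on $\gamma$,*
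$$d_U(a,b)=t_z(a,p)+k+t_{z'}(p',b).$$

*Proof.* The set $U\cap\partial B(z,w)$ lies in $B(p,3\delta)$. A pass at $z$ misses $B(p,3\delta)$, so its ends lie on $\partial U$, and it is an arc of $U$. Conversely, every arc of $U$ that meets $B(z,\delta)$ contains a pass and hence equals it.

The convex set $B(p,3\delta)\cap B(z,w)$ lies on one side of the pass. So the other side, within $B(z,w)$, is also a side of the pass in $U$. Therefore the pass separates $a$ from $b$ in $U$ exactly if it separates $a$ from $p$ in $B(z,w)$. The same holds at $z'$, and the remaining separating arcs are the middle arcs. ∎

**Lemma 6.** *We can choose a vertex $a_z$ of each tree $S_z$ such that every taut link satisfies*
$$t_z(a_z,p)+t_{z'}(p',a_{z'})\le\ell-k.$$

*Proof.* A *chain* is an open or closed walk along taut links. Let its links have lengths $\ell_i$ and $k_i$ middle arcs. At a center $z$ between two consecutive links, with ports $p^-$ and $p^+$ at $z$, its *turn* is $t_z(p^-,p^+)$. We claim that
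$$\sum\text{turns}\;\le\;\sum_i(\ell_i-k_i),\qquad\text{with strict inequality for closed chains.}\tag{1}$$

View the chain as a cut. Each middle arc forms a $\delta$-crossing with the segment of its link. Each pass counted by a turn forms a $\delta$-crossing with the subpath $p^-zp^+$: this subpath stays at distance at least $\delta$ from $\partial B(z,w)$, and the pass stays at distance at least $3\delta$ from both ports. If the subpaths of two of these crossings overlap within some link, then their subarcs are distinct arcs of the window $U$ of that link, by Lemma 5. So all these crossings are independent, and (1) follows from Lemma 3(a). In particular $\ell-k\ge0$ for every taut link.

We now express the choice as a 2-SAT formula. A *side* of $S_z$ is one of the two subtrees obtained by deleting an edge. For each side $H$ we have a literal meaning $a_z\in H$, whose negation is the opposite side $\overline H$. Only finitely many trees have an edge. There are three types of clauses.

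1. $H\Rightarrow H'$, for sides $H\subsetneq H'$ of the same tree.
2. $\overline H\vee\overline{H'}$, for every taut link and sides $H\not\ni p$ of $S_z$ and $H'\not\ni p'$ of $S_{z'}$ with $t_z(p,H)+t_{z'}(p',H')>\ell-k$.
3. $H\Rightarrow\overline H$, for every taut link and side $H\not\ni p$ of $S_z$ with $t_z(p,H)>\ell-k$, and likewise at $z'$.

Given a satisfying assignment, orient each tree edge toward its true side. By the clauses of type 1, no vertex has two outgoing edges. So each tree has a unique sink $a_z$, which lies in all true sides. If $a_z\ne p$, the last edge on the path from $p$ to $a_z$ defines a true side $H\not\ni p$ with $t_z(p,H)=t_z(p,a_z)$. Hence the clauses of types 2 and 3 give the required inequality.

It remains to show that the formula is satisfiable. For this it suffices that its implication graph has no cycle [3]. Suppose that it has one. Implications of type 1 enlarge a side, so the cycle also uses other types.

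An implication of type 2 *departs* from a side $H\not\ni p$ and *arrives*, along its link, at the side $\overline{H'}\ni p'$. Call $t_z(p,H)$ and $t_{z'}(p',H')$ its departure and arrival depths. Their sum is at least $\ell-k+1$. An implication of type 3 we read as a departure along its link that ends a chain, followed by an arrival along the reversed link that starts a new one. In both cases the single depth is at least $\ell-k+1$.

Thus the cycle yields a closed chain if it has no implication of type 3, and an open chain otherwise. If this chain has $m$ links, its depths sum to at least $\sum_i(\ell_i-k_i)+m$.

At a turn, the chain arrives at a side $G\ni p^-$ and departs from a side $H\not\ni p^+$, where $G\subseteq H$. The tree path from $p^-$ to $p^+$ contains the edges counted by both depths, and only one edge can be counted twice. So the turn is at least the sum of these two depths minus $1$. A closed chain has $m$ turns and an open chain has $m-1$. In both cases we contradict (1). ∎

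From now on $a_z$ denotes a point of $B(z,\delta)\setminus\gamma$ in the chosen region, the *anchor* of $z$. Put $W=4w$. A *king path* is a sequence of centers in which consecutive ones are at distance $1$. Any two centers $x,y$ are joined by a king path of $\|x-y\|$ steps inside their bounding box. Intermediate centers are always taken on such a path.

**Lemma 7.** *For all centers $z,z'$ we have $d_{V_{zz'}}(a_z,a_{z'})\le\max(\|z-z'\|,W)$.*

*Proof.* If $\|z-z'\|<3w$, use Lemma 3(c). For links, use Lemmas 4–6. For more distant pairs, split a shortest king path into links and use the triangle inequality. ∎

The rest of the construction uses only Lemma 7.

### 3.2 Labels

**Lemma 8.** *There are an integer $R=O(\delta)$ and labels $f(x)\in B(x,R)\setminus\gamma$, for $x\in\mathbb Z^2$, such that $d_{B(x,R)}(f(x),f(y))\le1$ whenever $\|x-y\|=1$.*

*Proof.* Take two copies of $\mathbb Z^2$. We call the elements of the first copy anchors, and label them by the points $a_z$. The elements of the second copy are the pixels, which we still have to label. For distinct elements put $\mu(u,v)=\|u-v\|$ if both are pixels, and $\mu(u,v)=\max(\|u-v\|,W)$ otherwise. This is a metric.

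Call a partial labelling *$r$-consistent* if the label of each element $u$ lies in $B(u,r)$, and the labels of any two elements $u,v$ have $d_V$-distance at most $\mu(u,v)$ for every axis-parallel rectangle $V\supseteq B(u,r)\cup B(v,r)$. The anchors alone are $2w$-consistent.

Partition the pixels into blocks of $2W\times2W$, and give the blocks four colors according to the parities of their row and column. Pixels in different blocks of one color are more than $2W$ apart. We label one color at a time, and show that an $r$-consistent labelling becomes $(r+5W)$-consistent.

For a block $X$ of the current color, let $N$ be the set of previously labelled elements within distance $3W$ of $X$, including anchors. Let $V$ be the open $(3W+r)$-neighborhood of the convex hull of $X$. The labels define a 1-Lipschitz map from $N$ to $T(V)$. Extend it to $X$ by Lemma 2, and label each pixel by a point of its face.

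For $x\in X$ we have $V\subseteq B(x,r+5W)$. So the required inequality holds between $x$ and every element of $N\cup X$. Two cases remain.

- Let $u$ be an anchor outside $N$. Take an intermediate anchor $z$ with $\|x-z\|=W$. Then $z\in N$ and $\mu(x,z)+\mu(z,u)=\|x-u\|$, so the triangle inequality applies. This settles all pairs of a pixel and an anchor.
- Let $u$ be a labelled pixel outside $N\cup X$, possibly of the current color. Then $\|x-u\|>2W$. Apply the triangle inequality with an intermediate anchor at distance at least $W$ from both.

After four colors all pixels are labelled, and $R=2w+20W+1$ suffices. ∎

### 3.3 Frames

The labels respect the capacity of the grid exactly. However, they may fold the plane over itself, so the pixels with labels in $P$ need not form a good polygon. We now remove the folds.

Let $L$ be an even integer. The *tiles* are the squares $[iL,(i+1)L]\times[jL,(j+1)L]$, and $\Sigma$ is the union of their boundaries. A *node* is a center on $\Sigma$, and a *midpoint* is a point halfway between consecutive nodes. For a tile $D$, let $\mathrm{dep}_D(q)$ be the distance from $q$ to the complement of $D$.

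All radii below are integers of size $O(R)$, with constants that do not depend on $L$. We can therefore take $L=O(R)$ much larger than all of them. We keep polygonal paths in general position by arbitrarily small perturbations.

**Definition 2.** A *$\rho$-frame* is a piecewise linear map $h:\Sigma\to\mathbb R^2$ with the following properties.

- **(F1)** It moves every point by at most $\rho$.
- **(F2)** If $h(s)\in\gamma$, then $s$ is a midpoint and $h$ crosses $\gamma$ transversally there.
- **(F3)** For every tile $D$ and all nodes $x,y\in\partial D$, some path from $h(x)$ to $h(y)$ crosses $\gamma$ at most $\|x-y\|$ times, and all its points $q$ satisfy
$$\min(\|q-x\|,\|q-y\|)\le\mathrm{dep}_D(q)+\rho .$$

Property (F3) says that the path can leave the tile only close to its own endpoints.

**Lemma 9.** *There is a $2R$-frame.*

*Proof.* Put $h(x)=f(x)$ at nodes. Join consecutive labels by the paths of Lemma 8, parametrized so that any crossing occurs at the midpoint. This gives (F1) and (F2).

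For (F3), let $D=[0,L]^2$ and $m=\|x-y\|\le L$. For $t=0,\dots,m$, let the $i$-th coordinate of $x_t$ be the point of
$$[x_i-t,\;x_i+t]\cap[y_i-(m-t),\;y_i+(m-t)]$$
nearest to $L/2$, where $x_i,y_i$ denote the $i$-th coordinates of $x,y$. The points $x_t$ form a king path from $x$ to $y$ with $\mathrm{dep}_D(x_t)\ge\min(t,m-t)$. Concatenate the paths of Lemma 8 along it. The result has at most $m$ crossings. Each of its points $q$ is within distance $R$ of some $x_t$, so
$$\min(\|q-x\|,\|q-y\|)\le\min(t,m-t)+R\le\mathrm{dep}_D(q)+2R.\qquad∎$$

The next observation lets us delete crossings from a frame without losing capacity.

**Observation 1.** *Let $I\ni x$ and $J\ni y$ be disjoint closed intervals of $\partial D$. Then there are endpoints $x^*$ of $I$ and $y^*$ of $J$ with $\|x^*-y^*\|\le\|x-y\|$.*

Indeed, a closed square centered at $y\in\partial D$ meets $\partial D$ in a connected set. If it contains $x$, it thus contains an endpoint $x^*$ of $I$. Now repeat the argument with a square centered at $x^*$.

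**Lemma 10.** *Let $h$ be a $\rho$-frame, let $\lambda\ge\rho$, and let $h'$ satisfy (F1) with radius $\lambda$ and (F2). Call a node $x$ kept if a path in $B(x,\lambda)\setminus\gamma$ joins $h'(x)$ to $h(x)$. Suppose that, for every tile $D$, each node of $\partial D$ lies in a possibly degenerate interval of $\partial D$ that has length at most $\lambda$, has kept nodes as endpoints, and is mapped by $h'$ off $\gamma$. Then $h'$ is a $2\lambda$-frame.*

*Proof.* Let $I$ and $J$ be the intervals of nodes $x$ and $y$. If they intersect, follow $h'$ along them. Otherwise take $x^*,y^*$ from Observation 1. Follow $h'$ from $x$ to $x^*$, move to $h(x^*)$, use the path that (F3) provides for $h$ to reach $h(y^*)$, and finish symmetrically. The added parts avoid $\gamma$ and stay within distance $2\lambda$ of $x$ or $y$. ∎

**Lemma 11.** *There is an injective $O(R)$-frame.*

*Proof.* We modify the frame of Lemma 9 twice. Each time, $h$ denotes the current frame and $\rho$ its radius.

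*Sides.* Erase the loops of $h$ on each tile side in chronological order. This gives disjoint parameter intervals $[s,s']$ with $h(s)=h(s')\notin\gamma$, each of length at most $2\rho$. Let $h'$ be constant on these intervals and equal to $h$ elsewhere. It traces a simple path on each side.

If a node lies in $[s,s']$, assign to it the interval from the node $x^-$ nearest to $s$ to the node $x^+$ nearest to $s'$. The map $h$ has no crossing between $x^-$ and $s$, nor between $s'$ and $x^+$. So $x^-$ and $x^+$ are kept, and $h'$ has no crossing between them. All other nodes are kept. By Lemma 10 we have an $O(\rho)$-frame. A slight reparametrization makes it injective on each side.

*Corners.* At a tile corner $c$, call the first $2\rho+1$ units of each of the four incident sides a *head*. By (F1), the images of two different sides can meet only on heads at a common corner. Let $H$ be the union of the images of the heads at $c$. The rest of the frame is connected, unbounded and disjoint from $H$, so it lies in the unbounded component of $\mathbb R^2\setminus H$. A thin neighborhood of $H$, with its holes filled, is therefore a disk $Y$ of diameter $O(\rho)$ that meets the frame only in the four slightly extended heads. These end at four points of $\partial Y$.

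Replace the four paths in $Y$ by paths with the same endpoints that are disjoint except at $h(c)$, and that cross only those arcs of $Y$ that separate their endpoints, once each. Such paths exist: map $Y$ to a round disk in which all arcs are straight, and use straight segments.

The old head describes a walk in the tree $T(\operatorname{int}Y)$, and the new head describes the shortest path with the same ends. Parametrize the new head so that it crosses each arc at the midpoint where the old head crossed that arc for the last time. These midpoints occur in the correct order. The nodes next to them have their old and new images in the same face of $Y$, and so do the two end nodes of the head. Hence these nodes are kept, and they bound the crossing-free intervals required by Lemma 10.

Doing this at all corners gives an injective $O(\rho)$-frame. ∎

For an injective $\rho$-frame, let $\tilde D$ be the closed disk bounded by $h(\partial D)$. By (F1), it lies within distance $\rho$ of $D$, and its interior contains all points $q$ with $\mathrm{dep}_D(q)>\rho$. The rest of the frame is connected and unbounded, so it lies outside $\tilde D$. Thus these disks have disjoint interiors.

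The components of $\gamma\cap\tilde D$ are the *chords* of $D$. The tile is *routable* if, for all nodes $x,y\in\partial D$, at most $\|x-y\|$ chords separate $h(x)$ from $h(y)$ in $\tilde D$.

Property (F3) does not yet imply routability, since its path may leave $\tilde D$ and go around the tip of a finger. We retract such fingers into the tile, by the standard removal of bigons.

**Lemma 12.** *Let $h$ be an injective $\rho$-frame, and let $\mathcal D$ be a set of tiles of which no two touch. Then there is an injective $O(\rho)$-frame in which all tiles of $\mathcal D$ are routable, as are all tiles that were routable for $h$.*

*Proof.* The changes for a tile $D\in\mathcal D$ take place within distance $O(\rho)$ of $\partial D$, so we can treat these tiles independently.

*The new frame.* A *cap* is a subarc of $\gamma$ that has both ends on $\partial\tilde D$ and otherwise lies outside $\tilde D$. It is *short* if its diameter is at most $25\rho$. The ends of a short cap bound a part of $\partial\tilde D$ of diameter $O(\rho)$, its *base*. The cap and its base enclose a closed disk of diameter $O(\rho)$ outside $\operatorname{int}\tilde D$, its *pocket*. Any two pockets are nested or disjoint, and $\gamma$ meets a pocket only in caps.

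Take thin disjoint disk neighborhoods $N$ of the maximal pockets. The slightly extended base cuts $N$ into a part inside $\tilde D$ and a part outside. All points of $\gamma\cap\partial N$ lie in the inside part. So there is a piecewise linear homeomorphism $\psi$ of $N$, fixed on $\partial N$, that pushes the base outward until $\gamma\cap N\subset\psi(N\cap\operatorname{int}\tilde D)$. Extend these maps by the identity, and put $h'=\psi\circ h$.

The frame $h$ avoids $\operatorname{int}\tilde D$. So $h'$ has no crossing in any $N$, and it has the same crossings as $h$ elsewhere. The new chords of $D$ are the old chords, joined together by the caps in the pockets. A chord of another tile cannot leave $N$, because it would have to enter $\operatorname{int}\tilde D$. It therefore either stays unchanged or disappears, and routable tiles remain routable.

Nodes whose images lie outside the pockets are unmoved. Let $x$ be a node of any tile $D'$ with $h(x)$ in a maximal pocket. Take the maximal interval of $\partial D'$ around $x$ that maps into this pocket. It has length $O(\rho)$. The frame can leave the pocket only by crossing its cap, so this interval ends at midpoints. Extend it by half a unit on both sides. By (F2) it now ends at nodes whose images lie outside all pockets, and $h'$ maps it off $\gamma$. By Lemma 10, $h'$ is an $O(\rho)$-frame.

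*Routability of $D$.* Apply Observation 1 to the intervals just constructed. It then suffices to consider nodes $x,y\in\partial D$ whose images lie outside the pockets. Let $\beta$ be their path from (F3) for $h$; we may assume that it is simple.

An *excursion* is a maximal part of $\beta$ outside $\tilde D$. Its points satisfy $\mathrm{dep}_D\le\rho$, so they lie within distance $2\rho$ of $x$ or $y$. An excursion thus has diameter at most $8\rho$. Its ends bound a base on $\partial\tilde D$ of diameter at most $12\rho$, and together they enclose a disk $E$ outside $\operatorname{int}\tilde D$ of diameter at most $20\rho$. Replacing every excursion by its base gives a path $\beta'$ in $\tilde D$.

Let $\chi$ be a new chord that separates $h(x)$ from $h(y)$. No cap in $\chi$ has $h(x)$ or $h(y)$ on its base. So an odd number of the old chords in $\chi$ separate these points, and $\beta'$ crosses $\chi$ an odd number of times. If $\beta$ crosses $\chi$ inside $\tilde D$, charge $\chi$ to such a crossing.

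Otherwise, the base of some excursion meets $\chi$ an odd number of times. Consider the components of $\gamma\cap E$ that start on this base. A component that returns to the base is a short cap, so both its ends belong to the same new chord. By parity, some component starts on $\chi$ and ends on the excursion. Charge $\chi$ to that end.

Every charged point is a crossing of $\beta$ with $\gamma$, and it determines $\chi$. Hence at most $\|x-y\|$ new chords separate $h(x)$ from $h(y)$. ∎

### 3.4 Routing

The last lemma is a special case of the theorem on disjoint paths in a disk [16]. We include the short proof.

**Lemma 13.** *If $D$ is routable, then there are pairwise disjoint paths along the grid lines in $D$, one for each chord, joining the two midpoints that $h$ maps to the ends of that chord.*

*Proof.* The chords divide $\tilde D$ into regions that form a tree. Mapping each node to its region is 1-Lipschitz, because $D$ is routable. Extend this map to all centers in $D$ by Lemma 2.

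For a chord $\chi$, take the grid edges that lie between two centers mapped to the two regions adjacent to $\chi$, and clip them to $D$. The four centers around a grid vertex are pairwise at distance $1$. A tree has no triangle, so they map to at most two regions. Thus each grid vertex in $D$ is incident to edges of at most one chord, and to an even number of them. By (F2), the edges of $\chi$ meet $\partial D$ exactly in the two midpoints belonging to $\chi$. So they contain a path between these midpoints. ∎

*Proof of Theorem 1.* Color the tiles with four colors by parity. Start with the frame of Lemma 11 and apply Lemma 12 once for each color. We obtain an injective $O(R)$-frame $h$ in which every tile is routable.

Extend $h$ over each tile $D$ to a homeomorphism onto $\tilde D$ that maps the paths of Lemma 13 to the chords. This is possible by the Schoenflies theorem, applied to each region between the paths. The extended map is continuous, injective and moves points by $O(L)=O(\delta)$. It is therefore proper and, by invariance of domain, a homeomorphism of the plane. Its inverse $g$ maps $\gamma$ to a simple closed curve on the grid lines. Hence $g(P)$ is a grid polygon. ∎

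Lemma 1 and Theorem 1, applied with $\delta=\lfloor\mathrm{con}(P)\rfloor+2$, give the min–max theorem.

**Theorem 2.** *There is an absolute constant $K$ such that every simple polygon $P$ satisfies*
$$\mathrm{con}(P)-1\le\mathrm{opt}(P)\le K(\mathrm{con}(P)+1).$$
*Moreover, a homeomorphism of the plane that moves no point by more than $K(\mathrm{con}(P)+1)$ takes $P$ to a grid polygon.*

## 4 Algorithm

Let $P$ have $n$ edges and diameter $\Delta$, measured in pixels. We work in the real RAM model.

**One value of $\delta$.** If $\Delta<C\delta$, we return a pixel near $P$. Otherwise we do not test the hypothesis of Theorem 1, but simply attempt the construction. We build the formula of Lemma 6, solve it, and test the inequality of Lemma 7 for all pairs at distance at most $6w$.

If some taut link has $k>\ell$, or the formula is unsatisfiable, or a test fails, then some cut is $(\delta-1)$-overloaded. In that case $\mathrm{opt}(P)\ge\delta-2$. Otherwise Lemma 7 holds, and the remaining steps cannot fail.

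**Running time.** Only the $O(\Delta^2)$ centers within distance $O(\delta)$ of the bounding box of $P$ matter. Elsewhere all trees are trivial, and anchors, labels and frames can be the identity. Each window in Sections 3.1 and 3.2 has $O(n)$ arcs, so the formula and the labels are computed in polynomial time. The paths of Lemma 9 can be found in triangulations of the windows, and erasing their loops takes polynomial time.

From then on, we need only the midpoints at which the frame crosses $\gamma$, together with their images on $\gamma$. At a corner, we place the new crossings on each arc of $Y$ in the order given by the straightened disk. Lemma 12 only deletes crossings, namely those on short caps and on the caps nested in them. Lemma 13 needs only the resulting matchings of midpoints.

**Theorem 3.** *Given a simple polygon $P$, we can compute a grid polygon $Q$ with $d_F(\partial P,\partial Q)=O(\mathrm{opt}(P))$ in time polynomial in $n$ and $\Delta$.*

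*Proof.* Suppose first that some grid polygon has Fréchet distance less than $\frac12$. The straight-line homotopy between the two boundaries then avoids all centers. So this polygon consists of exactly the pixels whose centers lie in $P$. We test this one candidate with the algorithm of Alt and Godau [1], and return it if it qualifies.

Otherwise $\mathrm{opt}(P)\ge\frac12$. Try $\delta=2,4,8,\dots$ until the construction succeeds. The output has distance $O(\delta)$. If $\delta\le4$, then $\delta\le8\,\mathrm{opt}(P)$. If $\delta\ge8$, the failure at $\delta/2$ gives $\mathrm{opt}(P)\ge\delta/2-2\ge\delta/4$. ∎

## 5 Consequences

**Worst-case bounds.** A grid cycle uses at most one unit of length per grid vertex. It turns out that any polygon with this average density can be put on the grid.

**Theorem 4.** *Suppose that every axis-parallel square of side $s$ contains a part of $\partial P$ of $L_1$-length at most $s^2$. Then $\mathrm{opt}(P)=O(s+1)$.*

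*Proof.* Let $\delta=s/2$ and let $\pi$ be a cut of $\delta$-load $m$. For every $v\in B(0,\delta)$, at least $m$ parameter pairs $(t,u)$ satisfy $\gamma(u)-\pi(t)=v$. The Jacobian of this map is at most $\|\gamma'(u)\|_1\,\|\pi'(t)\|$ in absolute value. Integrating over $v$ gives $s^2m\le|\pi|\,s^2$. So no cut is $\delta$-overloaded, and Theorem 2 applies. ∎

The comb with spacing $1-\varepsilon$ shows that $s^2$ cannot be replaced by $cs^2$ for any constant $c>1$.

Taking $s=2n$ gives $\mathrm{opt}(P)=O(n)$ for every polygon with $n$ edges. Taking $s=\sqrt{2\Lambda}$ gives $\mathrm{opt}(P)=O(\sqrt\Lambda+1)$ for every polygon of perimeter $\Lambda$. Both bounds are tight. A comb with $\Theta(n)$ horizontal teeth of length $n$, squeezed into a strip of height $1$, has perimeter $\Theta(n^2)$. A vertical cut through its middle shows that its congestion is $\Omega(n)$.

**Several polygons.** Let $\gamma$ now be a union of disjoint simple polygonal cycles, such as a contour map or the boundary of a region with holes. We ask for a homeomorphism of the plane that takes $\gamma$ into the grid graph and has minimum displacement, denoted by $\mathrm{opt}$.

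Lemma 1 holds unchanged. The proof of Theorem 1 needs only that no region of diameter $O(\delta)$ contains a component of $\gamma$. Hence our algorithm finds disjoint grid cycles, with the correct nesting, that are realized with displacement $O(\mathrm{opt}+1)$. This holds provided that every cycle has diameter at least a sufficiently large constant times $\mathrm{opt}+1$.

Some such assumption is necessary, as we prove in Appendix A.

**Theorem 5.** *For every $\varepsilon>0$ it is NP-hard to approximate $\mathrm{opt}$ within a factor $n^{1/2-\varepsilon}$ for disjoint polygonal cycles with $n$ edges in total, even if all coordinates are polynomially bounded.*

## 6 Conclusion

We showed that overloaded cuts are, up to a constant factor, the only obstruction to mapping a simple polygon to the grid with small Fréchet distance. This gives a constant-factor approximation with no assumption on the input. Our constant is very large and we have not implemented the algorithm, so the practical side of the question of Bouts et al. [4] remains open. It would also be interesting to extend the theorem to other tilings, and to subdivisions whose junctions are far apart.

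## A Many small polygons

*Proof of Theorem 5.* It is strongly NP-complete to decide whether axis-parallel squares with integer sides $a_1,\dots,a_k$ can be packed into a square with integer side $s$ [11]. Any packing can be pushed to integer positions. So, after adding unit squares, we may assume that $\sum a_i^2=s^2$.

**Gadget.** A *nest* of size $a$ consists of $a$ concentric squares. The gadget is one square cycle that encloses nests of sizes $a_1,\dots,a_k$, placed side by side. Put $S=2s+2$. Take an $M\times M$ array of adjacent blocks, each of $S\times S$ grid vertices, and put a small copy of the gadget in the middle of every block. The instance has $n=O(M^2S^2)$ edges.

**A packing exists.** Draw the $i$-th nest so that it fills $2a_i\times2a_i$ vertices. Arrange the nests as in the packing, and draw the outer cycle around them. The drawing fills exactly its block, so $\mathrm{opt}\le S$.

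**No packing exists.** If a vertex lies strictly inside a grid cycle, then its eight neighbors lie inside or on that cycle. By induction, a nest of size $a_i$ has a square of $2a_i\times2a_i$ vertices inside or on its outermost cycle. These squares are disjoint for different nests.

Hence the set $X$ of vertices strictly inside the outer cycle of a gadget has at least $4s^2$ elements. Let it occupy $r$ rows and $c$ columns. Adding the horizontal and then the vertical neighbors shows that at least
$$|X|+2r+2c+4\;\ge\;4s^2+8s+4\;=\;S^2$$
vertices lie inside or on the outer cycle, since $rc\ge|X|$. Equality requires $|X|=4s^2$ and $r=c=2s$. Deleting the empty rows and columns would then give a packing. So every gadget needs at least $S^2+1$ vertices.

With displacement $\delta$, all these vertices lie in a square of side $MS+2\delta$. Therefore $M^2(S^2+1)\le(MS+2\delta+1)^2$, which gives $2\delta+1\ge M/(3S)$.

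**The gap.** Choose $M$ to be a sufficiently large fixed power of $S$. The ratio between the two cases is then $\Omega(M/S^2)$, which exceeds $n^{1/2-\varepsilon}$. ∎
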